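# Hydrodynamic limit of the nonlinear fractal mobile-immobile random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the nonlinear fractal mobile-immobile (f-MIM) equation for flow in variably saturated heterogeneous media is the limit of a finite system of interacting walkers. The drift and diffusivity are read from histograms of the mobile and trapped walkers, and the diffusivity may vanish with the density. The histograms approach the set of weak solutions in $L^2$ once the cells shrink, contain many walkers, and are wide compared with one step. This holds in every dimension and for general retention kernels, without any smoothness assumption on the densities. Under an additional condition on the coefficients the solution is unique, and we obtain an algebraic error bound.

## I. Introduction

Wetting fronts in soils often advance more slowly than the Richards equation predicts, and tracer breakthrough curves have long tails. The f-MIM attributes such delays to traps with power-law retention times [1]. In an unsaturated medium the transport coefficients also depend on the local fluid content, so that memory and nonlinearity act together. Such flows are conveniently simulated by random walks, and one needs to know what the simulations converge to.

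Zoia, Néel and Cortis [2] proposed a nonlinear f-MIM walk whose coefficients depend on the mobile, trapped or total density. Building on [3], they obtained its governing equation in one dimension and tested it numerically. Their derivation concerns an infinite ensemble and assumes that its densities stay smooth as the time step vanishes. It does not show that the walk converges or that the equation has a solution.

Other work covers parts of this problem. Linear equations with memory have been derived from renewal dynamics [4] and from an exclusion process among traps [5]. Nonlinear subdiffusive equations have been obtained at the level of master equations [6]. In the rigorous limit of [7], one random clock slows down the whole system, and the result is a time change of a memoryless kinetic equation. Without trapping, density-dependent diffusions have been derived from particles [8,9], and the porous medium equation has been reached as soon as the number of interacting neighbors diverges [10]. Histogram interactions in the drift are studied in [11]. Existence and uniqueness theories for nonlinear diffusion with memory [12] concern nonlinearities in the present value of the unknown. We know of no proof that interacting walkers with individual heavy-tailed clocks converge to a nonlinear diffusion equation with memory. Nor do we know of an existence theorem when a degenerate diffusivity depends on the trapped fluid.

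Here we prove both results for the walk of [2], with its Gaussian steps and its trapping event after every step. Several tools are borrowed: monotonicity in $H^{-1}$ [13], its use for particle systems [14], the subtraction of a linear stochastic solution [15], and the pairing of compactness in space with compactness in time [16]. Three further observations make them work here. Sampled at multiples of the time step, the walk obeys an exact recursion. A histogram preserves the dissipation of the continuum equation. Finally, the mobile density can be recovered from the flux potential through a Volterra equation, even where the diffusivity vanishes.

Section II introduces the equation, and Sec. III the walk and the two theorems. These are proved in Secs. IV and V, and their scope is discussed in Sec. VI. Four lemmas are collected in the Appendices.

## II. Governing equations

We work on the unit torus $\mathbb T$ of dimension $d\ge1$, for $0<t<T$. Let $u$ and $v$ be the mobile and trapped densities, denoted $P^m$ and $P^i$ in [2]. Given a drift $A(u,v)\in\mathbb R^d$ and a diffusivity $B(u,v)\ge 0$, set $F=uA$ and $\Phi=uB$. The equation is

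$$\partial_t(u+v)=\Delta\Phi(u,v)-\nabla\cdot F(u,v),\qquad v=k*u. \tag{1}$$

Here $*$ is convolution in time, and $k\ge0$ is nonincreasing and integrable on $(0,T)$. The f-MIM corresponds to $k(t)=\lambda t^{-\alpha}/\Gamma(1-\alpha)$ with $0<\alpha<1$.

We write $|\cdot|_2$ for the norm of $L^2(\mathbb T)$, and $|g|_{-r}^2=\sum_q|\hat g(q)|^2(1+q^2)^{-r}$, where $q\in2\pi\mathbb Z^d$. The initial datum $P_0$ is a probability measure with $|P_0|_{-1}<\infty$. For $d=1$ this allows a point source.

We call a triple $(w,\beta,f)$ of functions in $L^2((0,T)\times\mathbb T)$ *balanced with datum* $P_0$ if, as distributions,

$$w+k*w=P_0+\int_0^t(\Delta\beta-\nabla\cdot f)\,dt' . \tag{2}$$

A *weak solution* of Eq. (1) is a function $u\ge0$ such that $(u,\Phi(u,k*u),F(u,k*u))$ is balanced with datum $P_0$. The set of weak solutions is denoted by $\mathcal S$.

We make two hypotheses throughout.

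**(H1)** $A$ and $B$ are bounded and continuous on $[0,\infty)^2$. For each $\delta>0$ there is $c_\delta>0$ such that $\Phi(u,v)-\Phi(u',v)\ge c_\delta(u-u')$ whenever $u-u'\ge\delta$.

**(H2)** The inverse $U(\cdot,v)$ of $\Phi(\cdot,v)$ satisfies $|U(\varphi,v)-U(\varphi,v')|\le K|v-v'|$ for some constant $K$.

For Lipschitz $\Phi$, the second hypothesis amounts to $|\partial_v\Phi|\le K\partial_u\Phi$. The first implies, for every $\delta>0$,

$$|u-u'|^2\le\delta^2+c_\delta^{-1}[\Phi(u,v)-\Phi(u',v)](u-u'), \tag{3}$$

$$|U(\varphi,v)-U(\varphi',v)|\le\delta+c_\delta^{-1}|\varphi-\varphi'|. \tag{4}$$

As an example, take $B=B_0(u+\vartheta v)$ with $\vartheta\ge0$, where $B_0$ is continuous, bounded, nondecreasing, and positive on $(0,\infty)$. Then (H1) holds with $c_\delta=B_0(\delta)$. At fixed $\Phi>0$, raising $v$ cannot raise $u$ and cannot lower $u+\vartheta v$. Hence (H2) holds with $K=\vartheta$.

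In particular, the hypotheses cover the power laws of [2], cut off at a saturation density $P_s$:

$$A=a_0\min(Y,P_s)^a,\qquad B=b_0\min(Y,P_s)^b,\qquad Y=u\ \text{ or }\ Y=u+v, \tag{5}$$

for all $a,b\ge0$ and $b_0>0$.

## III. The random walk and its limit

Let $N$ walkers start independently with law $P_0$. Each alternates mobile periods of length $\tau$, the first being $[0,\tau)$, with trapping periods. The trapping durations are independent copies of a variable $W$, and we set

$$k_\tau(t)=\tau^{-1}\,\mathbb P(W\ge t).$$

At the end of each mobile period the walker jumps by $A\tau+\sqrt{2B\tau}\,\xi$, with $\xi$ a standard Gaussian vector.

To evaluate $A$ and $B$, divide $\mathbb T$ into cubic cells $Q$ of side $h$. The numbers $1/h$ and $T/\tau$ are integers. The histogram $\Pi\sigma$ of a measure $\sigma$ equals $\sigma(Q)/h^d$ on $Q$.

Let $\mu_\ell$ and $\nu_\ell$ be the empirical measures of the mobile and trapped walkers at the grid time $t_\ell=\ell\tau$, each walker having mass $1/N$. Put $\rho_\ell=\mu_\ell+\nu_\ell$. All these quantities are extended as constants on $[t_\ell,t_{\ell+1})$, and

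$$u_h=\Pi\mu,\qquad v_h=\Pi\nu .$$

We write $A_h,B_h,\Phi_h,F_h$ for the coefficients evaluated at $(u_h,v_h)$.

Each half-open mobile period contains exactly one grid time. The walker uses the values of $A_h$ and $B_h$ at that time and in its own cell. Let $\chi_{j,\ell}=1$ if walker $j$ is mobile at $t_\ell$, and $\chi_{j,\ell}=0$ otherwise. A walker jumps during $(t_\ell,t_{\ell+1}]$ exactly when it is mobile at $t_\ell$. The positions at grid times therefore obey

$$X_{j,\ell+1}=X_{j,\ell}+\chi_{j,\ell}\left[A_h\tau+\sqrt{2B_h\tau}\,\xi_{j,\ell}\right]. \tag{6}$$

The trapping durations are not rounded, so the clocks of different walkers drift out of phase.

With $p=\int_0^\tau k_\tau\,dt$, all approximations are measured by

$$\eta=(Nh^d)^{-1/2}+\frac{\sqrt\tau}{h}+h+\sqrt p+\int_0^T|k_\tau-k|\,dt+\sup_{|y|_\infty\le2h}|P_0(\cdot+y)-P_0|_{-1}. \tag{7}$$

Thus $\eta\to0$ precisely when

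$$h\to0,\qquad Nh^d\to\infty,\qquad \tau/h^2\to0,\qquad k_\tau\to k\ \text{ in }L^1(0,T).$$

Every admissible $k$ can be reached, by taking $k_\tau=\min(k,1/\tau)$ almost everywhere on $(0,T)$.

In [2], $\mathbb P(W\ge t)=\Psi(t/\tau^{1/\alpha})$, where $\Psi(t)-\lambda t^{-\alpha}/\Gamma(1-\alpha)$ is integrable. Then $\int_0^T|k_\tau-k|\le C\tau^{1/\alpha-1}$ and $p\le C\tau^{1-\alpha}$. For $P_0\in L^2$ this gives

$$\eta\le C\left[(Nh^d)^{-1/2}+\sqrt\tau/h+h+\tau^{(1-\alpha)/2}\right].$$

For a point source in $d=1$, the term $h$ becomes $\sqrt h$.

Below, $\|\cdot\|$ is the norm of $L^2((0,T)\times\mathbb T)$, up to a harmless weight specified in Sec. IV.

**Theorem 1.** *Under (H1) and (H2), the set $\mathcal S$ is not empty, and*

$$\mathbb E\,\inf_{u\in\mathcal S}\big(\|u_h-u\|+\|v_h-k*u\|\big)\longrightarrow0\qquad\text{as }\eta\to0 .$$

**Theorem 2.** *Assume in addition one of the following conditions, for some constant $L$.*

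*(a) $A$ and $B$ do not depend on $v$, and $|F(u)-F(u')|^2\le L[\Phi(u)-\Phi(u')](u-u')$.*

*(b) $\Phi$ and $F$ are $L$-Lipschitz, and $c_\delta$ can be taken equal to a constant $c>0$.*

*Then $\mathcal S$ has a single element $u$. If moreover $\Phi$ is Lipschitz and $c_\delta\ge c\,\delta^b$ for $\delta\le1$, with $c>0$ and $b\ge 0$, then for small $\eta$*

$$\mathbb E\|u_h-u\|^2+\mathbb E\|v_h-k*u\|^2\le C\eta^\gamma,\qquad \gamma=\frac{2}{(d+1)(1+b)(2+b)} . \tag{8}$$

In case (b) one may take $b=0$, so that $\gamma=1/(d+1)$.

For the laws (5) with $Y=u$, condition (a) holds when $2a\ge b$, because then $|F'|^2\le L\Phi'$. For $Y=u+v$, condition (b) holds once a positive residual density is added to $Y$. Theorem 1 needs neither restriction.

## IV. Derivation of the hydrodynamic limit

We use the scalar product

$$\langle f,g\rangle=\int_0^Te^{-2\omega t}\int_{\mathbb T}fg\,dx\,dt$$

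and its norm $\|\cdot\|$. The norms $\|\cdot\|_{-r}$ are built from $|\cdot|_{-r}$ with the same weight. By Young's inequality, $\|k*g\|\le\kappa\|g\|$ with $\kappa=\int_0^Te^{-\omega t}k\,dt$, and $\kappa\to0$ as $\omega\to\infty$.

We fix $\omega\ge1$ so large that

$$\max(1,K)\,\kappa\le\tfrac12,\qquad \omega\ge2^{d-1}\sup|A|^2/c_1 .$$

It is enlarged once more in Sec. V. From now on $\eta$ is small, and the constants $C$ do not depend on $N,h,\tau$, the law of $W$, or the parameter $R$ introduced below.

By Lemma 1 of Appendix A, every triple $(w,\beta,f)$ that is balanced with zero datum satisfies the energy inequality

$$\langle\beta,w\rangle\le\|f\|\,\|w\|_*-\omega\|w\|_*^2\le\frac{\|f\|^2}{4\omega}, \tag{9}$$

where $\|w\|_*=\|(-\Delta)^{-1/2}w\|$.

The histograms are too coarse to satisfy Eq. (2) accurately, so we also observe the walkers on a finer scale. Let $\theta$ be a smooth even probability density supported in $[-1,1]^d$. For $2\le R\le\eta^{-1/2}$, put $\epsilon=h/R$, and let $\Theta$ be convolution in space with $\theta_\epsilon=\epsilon^{-d}\theta(\cdot/\epsilon)$. Define

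$$m=\Theta\mu,\qquad\beta=\Theta(B_h\mu).$$

The scale $\epsilon$ plays no role in the dynamics.

Because $B_h$ is constant in each cell, clustering within a cell can only increase the dissipation. More precisely, Lemma 2 of Appendix B gives

$$\langle\beta,m\rangle\ge(1+2/R)^{-d}\langle\Phi_h,u_h\rangle,\qquad \|m\|+\|\beta\|\le CR^{d/2}\|u_h\|. \tag{10}$$

Set $Z=1+\mathbb E\|\Pi\rho\|^2$, which is finite since $\Pi\rho\le h^{-d}$. Lemmas 3 and 4 of Appendices C and D provide a random function $z$, depending on $R$, such that

$$(m-z,\ \beta-z,\ F_h)\ \text{ is balanced with datum }P_0, \tag{11}$$

$$\mathbb E\|z\|^2\le CR^d\eta^2Z,\qquad\mathbb E\|v_h-k*u_h\|^2\le C\eta^2Z. \tag{12}$$

**A priori bound.** Lemma 1 provides $g$ with $\|g\|\le C$ such that $(g,g,0)$ is balanced with datum $P_0$. Take $R=2$, subtract this triple from (11), and apply Eq. (9):

$$\langle\beta-z-g,\ m-z-g\rangle\le\frac{\sup|A|^2}{4\omega}\|u_h\|^2\le2^{-d-1}c_1\|u_h\|^2 .$$

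Equation (10), together with Eq. (3) for $\delta=1$ and $u'=0$, gives $\langle\beta,m\rangle\ge2^{-d}c_1(\|u_h\|^2-1)$. It follows that $\|u_h\|^2\le C+C\|z+g\|\,\|u_h\|$. Hence, in every realization,

$$\|u_h\|\le C(1+\|z\|)\qquad(R=2). \tag{13}$$

Since $\|\Pi\rho\|\le\frac32\|u_h\|+\|v_h-k*u_h\|$, Eqs. (12) and (13) give $Z\le C(1+\eta^2Z)$. Therefore $Z\le C$ for small $\eta$.

**Proof of Theorem 1.** Consider a sequence of walks with $\sum\eta^2<\infty$, defined on one probability space. By Eq. (12), almost surely $\|v_h-k*u_h\|\to0$, and $\|z\|\to0$ for every integer $R\ge2$. Fix such a realization.

By Eq. (13), any subsequence has a further subsequence along which

$$u_h\rightharpoonup u,\qquad\Phi_h\rightharpoonup\bar\Phi\ge0,\qquad F_h\rightharpoonup\bar F$$

weakly in $L^2$. We show that $u_h\to u$ strongly and that $u\in\mathcal S$.

For fixed $R$, the functions $m$ and $\beta$ are bounded in $L^2$. By Lemma 2(iii), they have the same weak limits as $u_h$ and $\Phi_h$. Passing to the limit in (11), we find that $(u,\bar\Phi,\bar F)$ is balanced with datum $P_0$. Hence, with $w=m-z-u$, the triple

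$$(w,\ \beta-z-\bar\Phi,\ F_h-\bar F) \tag{14}$$

is balanced with zero datum and tends weakly to zero.

*Step 1: the dissipation passes to the limit.* For each mode $q$, the function $\hat w+k*\hat w$ is the time integral of a weakly null sequence. It therefore tends to zero strongly in $L^2(0,T)$, and so does $\hat w$, because $\kappa\le1/2$. As $w$ is bounded in $L^2$, it follows that $\|w\|_*\to0$.

The first inequality in Eq. (9) now yields

$$\limsup\langle\beta,m\rangle\le\langle\bar\Phi,u\rangle. \tag{15}$$

The histograms do not depend on $R$. Using Eq. (10) and letting $R\to\infty$, we obtain

$$\limsup\langle\Phi_h-\bar\Phi,\,u_h\rangle\le0. \tag{16}$$

*Step 2: time averages of $\Phi_h$ converge strongly.* For $\psi\in C_c^\infty(0,T)$, put $H=\int\psi\,(\beta-z-\bar\Phi)\,dt$. Since the triple (14) is balanced,

$$\Delta H=-\int\psi'\,(w+k*w)\,dt+\nabla\cdot\int\psi\,(F_h-\bar F)\,dt .$$

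Thus $H$ is bounded in $H^1(\mathbb T)$. It is weakly null, so $|H|_2\to0$ by Rellich's theorem.

Next, $0\le\beta\le m\sup B$. By Eq. (15), $\limsup\|\beta\|$ is therefore bounded independently of $R$. Lemma 2(iv) then gives $\limsup\|\Phi_h-\Pi\beta\|=O(R^{-1/2})$. Also $\Pi\bar\Phi\to\bar\Phi$. Applying $\Pi$ to $H$ and letting $R\to\infty$, we conclude that

$$\int\psi\,(\Phi_h-\bar\Phi)\,dt\to0\quad\text{in }L^2(\mathbb T). \tag{17}$$

By density, this holds for every $\psi\in L^2(0,T)$.

*Step 3: the mobile density is determined by $\bar\Phi$.* Divide $(0,T)$ into equal intervals. Let $\mathcal I$ be the orthogonal projection onto functions that are constant in time on each interval. It is a weighted average, so it preserves positivity. Put

$$u^\sharp=U(\bar\Phi,v_h),\qquad u^\flat=U\big(\mathcal I\bar\Phi,\ \mathcal I(k*u_h)\big).$$

Both are bounded in $L^2$, by Eq. (4). Since $u^\flat=\mathcal Iu^\flat$, Eq. (17) gives $\langle\Phi_h-\bar\Phi,u^\flat\rangle\to0$ for each fixed partition.

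By Eq. (4) and (H2),

$$\|u^\sharp-u^\flat\|\le\delta+c_\delta^{-1}\|(1-\mathcal I)\bar\Phi\|+K\|v_h-k*u_h\|+K\|(1-\mathcal I)(k*u_h)\| .$$

Convolution with $k$ is a compact operator on $L^2(0,T)$. The last term is therefore small for fine partitions, uniformly along the sequence. Choosing first $\delta$ and then the partition, we can make $\limsup\|u^\sharp-u^\flat\|$ as small as we wish. Hence $\langle\Phi_h-\bar\Phi,u^\sharp\rangle\to0$.

Now $\bar\Phi=\Phi(u^\sharp,v_h)$, so Eq. (16) becomes

$$\limsup\big\langle\Phi(u_h,v_h)-\Phi(u^\sharp,v_h),\ u_h-u^\sharp\big\rangle\le0 .$$

By Eq. (3), $\|u_h-u^\sharp\|\to0$. Using (H2) again,

$$u_h=U(\bar\Phi,\,k*u_h)+o(1)\quad\text{in }L^2. \tag{18}$$

*Step 4: conclusion.* On nonnegative functions, the map $g\mapsto U(\bar\Phi,k*g)$ is a contraction of ratio $K\kappa\le1/2$. By Eq. (18), $u_h$ is thus a Cauchy sequence. Consequently $u_h\to u$ and $v_h\to k*u$ strongly.

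Since $A$ and $B$ are bounded and continuous, $\bar\Phi=\Phi(u,k*u)$ and $\bar F=F(u,k*u)$. Therefore $u\in\mathcal S$.

We have shown that $\mathcal S$ is not empty, and that the infimum in Theorem 1 tends to zero almost surely when $\sum\eta^2<\infty$. Every sequence with $\eta\to0$ has such a subsequence, which gives convergence in probability. The bound $Z\le C$ gives convergence in mean. ∎

## V. Uniqueness and error bound

Let $(u_1,v_1)$ and $(u_2,v_2)$ be pairs of nonnegative $L^2$ functions, with $v_2=k*u_2$. Write $\Phi_i$ and $F_i$ for the corresponding coefficients, and set

$$\mathcal E=\langle\Phi_1-\Phi_2,\,u_1-u_2\rangle-\frac{\|F_1-F_2\|^2}{4\omega}+C_1\|v_1-k*u_1\|^2 .$$

We claim that, for $\omega$ and $C_1$ large enough,

$$\mathcal E\ge0,\qquad\|u_1-u_2\|^2\le\delta^2+2c_\delta^{-1}\mathcal E\quad\text{for all }\delta>0. \tag{19}$$

In case (a), take $\omega\ge L/2$. Then $\mathcal E\ge\frac12\langle\Phi_1-\Phi_2,u_1-u_2\rangle$, and Eq. (3) applies.

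In case (b), we have

$$\langle\Phi_1-\Phi_2,u_1-u_2\rangle\ge c\|u_1-u_2\|^2-L\|v_1-v_2\|\,\|u_1-u_2\|,$$

$$\|F_1-F_2\|\le L\big(\|u_1-u_2\|+\|v_1-v_2\|\big),\qquad\|v_1-v_2\|\le\kappa\|u_1-u_2\|+\|v_1-k*u_1\| .$$

For large $\omega$ and $C_1$, these give $\mathcal E\ge\frac c2\|u_1-u_2\|^2$. This proves the claim.

**Uniqueness.** For two weak solutions with the same datum, Eq. (9) says that $\mathcal E\le0$. By Eq. (19), they coincide.

**Spatial regularity of the solution.** Assume now that $\Phi$ is Lipschitz and $c_\delta\ge c\delta^b$. The choice $\delta=\min(1,\mathcal E^{1/(2+b)})$ in Eq. (19) gives

$$\|u_1-u_2\|^2\le C\big(\mathcal E+\mathcal E^{2/(2+b)}\big). \tag{20}$$

Take $u_1=u$ and $u_2=u(\cdot+y)$ with $|y|_\infty\le2h$. Lemma 1 provides $g$ with $\|g\|\le C\eta$ such that $(g,g,0)$ is balanced with datum $P_0-P_0(\cdot+y)$. Applying Eq. (9) to $(u_1-u_2-g,\ \Phi_1-\Phi_2-g,\ F_1-F_2)$, we obtain

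$$\mathcal E\le\langle g,\ u_1-u_2+\Phi_1-\Phi_2\rangle\le C\eta\|u_1-u_2\| .$$

In particular $\mathcal E$ is bounded, so Eq. (20) gives $\|u_1-u_2\|^{2+b}\le C\mathcal E$. Therefore

$$\|u_1-u_2\|+\|\Phi_1-\Phi_2\|\le C\eta_1,\qquad\eta_1=\eta^{1/(1+b)}. \tag{21}$$

**Comparison with the walk.** Take now $(u_1,v_1)=(u_h,v_h)$ and $u_2=u$, and write $\Phi,F$ for the coefficients of $u$. By (11) and Eq. (9),

$$\langle\beta-z-\Phi,\ m-z-u\rangle\le\frac{\|F_h-F\|^2}{4\omega}.$$

We expand the left-hand side. By Eq. (10),

$$\langle\beta,m\rangle\ge(1-2d/R)\langle\Phi_h,u_h\rangle .$$

By Lemma 2(iii) and Eq. (21),

$$|\langle\beta-\Phi_h,u\rangle|+|\langle m-u_h,\Phi\rangle|\le CR^{d/2}\eta_1\|u_h\| .$$

The terms linear in $z$ are at most $C\|z\|(1+R^{d/2}\|u_h\|)$ in absolute value. Hence

$$\mathcal E\le\frac CR\|u_h\|^2+CR^{d/2}\big(\eta_1+\|z\|\big)\big(1+\|u_h\|\big)+C_1\|v_h-k*u_h\|^2 .$$

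Taking expectations and using Eq. (12) with $Z\le C$, we find

$$\mathbb E\,\mathcal E\le C\big(R^{-1}+R^d\eta_1\big).$$

The value $R=\eta_1^{-1/(d+1)}$ is admissible for small $\eta$, and gives $\mathbb E\,\mathcal E\le C\eta_1^{1/(d+1)}$. Equation (20) and Jensen's inequality yield the bound (8) for $u_h$. The bound for $v_h$ follows from Eq. (12). This proves Theorem 2. ∎

## VI. Discussion and conclusions

We have turned the governing equation of [2] into a limit theorem for finitely many interacting walkers. The theorem holds in any dimension and for general retention kernels. It includes degenerate diffusivities that depend on the trapped fluid, for which it also proves the existence of solutions.

The proof of Theorem 1 uses the homogeneity of the medium only within each cell. It applies unchanged to finitely many fixed layers, each a union of cells and each with its own $A$ and $B$.

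The condition $Nh^d\to\infty$ cannot be dropped. The histogram takes values in $(Nh^d)^{-1}\mathbb N$. For a uniform datum, the f-MIM solution in Theorem 2 is the continuous, strictly decreasing Mittag-Leffler function $E_{1-\alpha}(-\lambda t^{1-\alpha})$. It cannot be approximated in $L^2$ by such values while $Nh^d$ stays bounded.

A restriction on $\tau/h^2$ is also natural. Suppose that there are no traps and no drift, and that $B=b_0u^b$ is evaluated on the exact density of an infinite ensemble. One step then multiplies a small perturbation of a constant state, with wave vector $q$, by

$$(1-bx)e^{-x},\qquad x=\tau Bq^2 .$$

The minimum of this factor is $-be^{-1-1/b}$. It lies below $-1$ when $\ln b>1+1/b$, that is, for $b$ above about $3.59$, however small $\tau$ is. This is a linear instability only. We have not proved that $\tau/h^2\to0$ is necessary.

Other questions remain open. Outside cases (a) and (b), for instance for the degenerate laws (5) with $Y=u+v$, we prove that every limit is a weak solution, but not that this solution is unique. The exponent $\gamma$ is not claimed to be optimal. We have also assumed periodic boundaries and bounded coefficients. Absorbing boundaries and power laws without a cutoff would need further estimates.

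## Appendix A: The memory operator

For a given $\zeta$, let $\mathcal G\zeta$ denote the solution $z$, defined mode by mode, of the linear Volterra equation

$$z+k*z-\int_0^t\Delta z\,dt'=\zeta .$$

*Lemma 1.*

(i) $\|\mathcal G\zeta\|\le C\|\zeta\|$, and $\|\mathcal G\int_0^tg\,dt'\|\le C\|g\|_{-2}$.

(ii) Suppose that $\zeta(t)=\sum_{t_\ell\le t}\zeta_\ell$. Suppose also that, for each $q$, the random variables $\hat\zeta_\ell(q)$ are orthogonal in mean square. Then

$$\mathbb E\|\mathcal G\zeta\|^2\le C\sum_{t_\ell<T}\mathbb E|\zeta_\ell|_{-1}^2 .$$

In particular, if $\zeta$ is deterministic and independent of time, then $g=\mathcal G\zeta$ satisfies $\|g\|\le C|\zeta|_{-1}$, and $(g,g,0)$ is balanced with datum $\zeta$.

(iii) A triple that is balanced with zero datum has $\hat w(0)=0$ and satisfies Eq. (9).

*Proof.* Extend $k$ by zero beyond $T$. A tilde denotes the Laplace transform on the line $\operatorname{Re}s=\omega$. Put $\Lambda=s(1+\tilde k)$.

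Since $k$ is nonincreasing, $s\tilde k=\int(1-e^{-st})\,(-dk(t))$ has a nonnegative real part. Moreover $|\tilde k|\le1/2$. Hence

$$\operatorname{Re}\Lambda\ge\omega,\qquad|\Lambda+q^2|^2\ge|s|^2/4+q^4 .$$

In mode $q$ we have $\tilde z=s\tilde\zeta/(\Lambda+q^2)$. By causality, the data may be extended beyond $T$ as we please. Extending $\zeta$, respectively $g$, by zero and using Plancherel's identity gives (i).

For (ii), extend $\zeta$ as a constant, so that $s\tilde\zeta=\sum_\ell e^{-st_\ell}\hat\zeta_\ell$. The claim follows from orthogonality and

$$\int_{\operatorname{Re}s=\omega}\frac{|ds|}{|s|^2/4+q^4}\le\frac C{1+q^2}.$$

For (iii), the mode $q=0$ satisfies $\hat w+k*\hat w=0$ and so vanishes. For $q\ne0$, extend $g=-q^2\hat\beta-iq\cdot\hat f$ by zero beyond $T$. Extend $\hat w$ as the solution of $\hat w+k*\hat w=\int_0^tg$. Then $\tilde g=\Lambda\tilde w$, and Plancherel's identity gives

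$$\operatorname{Re}\int_0^Te^{-2\omega t}g\,\overline{\hat w}\,dt\ge\omega\int_0^Te^{-2\omega t}|\hat w|^2dt .$$

Divide by $q^2$, sum over $q$, and apply the Cauchy–Schwarz inequality to the term containing $f$. ∎

## Appendix B: Cell averages

*Lemma 2.* Let $\sigma$ be a finite positive measure and $\sigma_Q$ its restriction to the cell $Q$. Let $\star$ denote convolution in space.

(i) For $r=0,1,2$, we have $\big|\,|\nabla^r\theta_\epsilon|\star\sigma\big|_2\le C\epsilon^{-r}R^{d/2}|\Pi\sigma|_2$.

(ii) If $\mathsf B\ge0$ is constant in each cell, then

$$\int\Theta(\mathsf B\sigma)\,\Theta\sigma\ge(1+2/R)^{-d}\int\mathsf B\,(\Pi\sigma)^2 .$$

(iii) For $g\in L^2(\mathbb T)$, let $\varpi(g)^2$ be the average of $|g(\cdot+y)-g|_2^2$ over $|y|_\infty\le2h$. Then

$$\Big|\int g\,(\Theta\sigma-\Pi\sigma)\Big|\le CR^{d/2}|\Pi\sigma|_2\,\varpi(g).$$

In particular, $|\Theta\sigma-\Pi\sigma|_{-1}\le ChR^{d/2}|\Pi\sigma|_2$.

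(iv) $|\Pi\Theta\sigma-\Pi\sigma|_2\le CR^{-1/2}|\Theta\sigma|_2$.

(v) If $\sigma'$ is obtained by translating each $\sigma_Q$ by at most $Dh$, then $|\Pi\sigma'|_2\le C(1+D)^d|\Pi\sigma|_2$.

*Proof.* Let $3Q$ be the cube of side $3h$ concentric with $Q$. These cubes have bounded overlap. We also have $\sum_Q\sigma(Q)^2=h^d|\Pi\sigma|_2^2$.

(i) The contribution of $\sigma_Q$ is supported in $3Q$, and its norm is at most $C\epsilon^{-r-d/2}\sigma(Q)$.

(ii) The integrand is at least $\sum_Q\mathsf B_Q(\Theta\sigma_Q)^2$. The function $\Theta\sigma_Q$ has mass $\sigma(Q)$, and its support has volume at most $(h+2\epsilon)^d$. Hence $|\Theta\sigma_Q|_2^2\ge\sigma(Q)^2/(h+2\epsilon)^d$.

(iii) The integral equals $\int(\Theta g-\Pi g)\,d\sigma$. Let $g_Q$ be the mean of $g$ on $Q$. On $Q$, the integrand is at most $C\epsilon^{-d/2}\|g-g_Q\|_{L^2(3Q)}$ in absolute value. By Jensen's inequality,

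$$\sum_Q\|g-g_Q\|^2_{L^2(3Q)}\le4^d\varpi(g)^2 .$$

The Cauchy–Schwarz inequality gives the first claim. The second follows from $\varpi(g)\le Ch|\nabla g|_2$.

(iv) Smoothing changes the mass of $Q$ by at most the $\sigma$-mass within distance $\epsilon$ of $\partial Q$, in the maximum norm. This is at most the integral of $\Theta\sigma$ over the layer within distance $2\epsilon$ of $\partial Q$. The layer lies in $3Q$ and has volume at most $Ch^d/R$. Apply the Cauchy–Schwarz inequality and sum over the cells.

(v) The new mass of a cell is at most the sum of the old masses of $C(1+D)^d$ neighboring cells. Apply Young's inequality on the lattice of cells. ∎

## Appendix C: The trapped population

Attach independent variables $\xi_{j,\ell}$ and $W_{j,\ell}$ to every pair $(j,\ell)$. When $\chi_{j,\ell}=1$, they determine the next jump and the next trapping duration of walker $j$. Let $\mathcal F_\ell$ be generated by the initial positions and by the variables with time index less than $\ell$. Both $X_{j,\ell}$ and $\chi_{j,\ell}$ are $\mathcal F_\ell$-measurable.

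*Lemma 3.* We have

$$\mathbb E\|\Pi(\nu-k*\mu)\|^2\le C\eta^2Z,\qquad\mathbb E\|\Theta(\nu-k*\mu)\|^2\le CR^d\eta^2Z .$$

*Proof.* Consider a walker that is mobile at $t_\ell$ and whose mobile period began at $t_\ell-\phi\tau$, with $0\le\phi<1$. If its next trap lasts $W$, it is trapped at exactly the next

$$\lceil W/\tau-\phi\rceil=\lfloor W/\tau\rfloor+\iota$$

grid times, where $\iota\in\{0,1\}$. When $\iota=1$, we call the last of these grid times *extra*. If $\phi'$ is the corresponding lag of the following mobile period, then

$$\iota=W/\tau-\lfloor W/\tau\rfloor+\phi'-\phi. \tag{C1}$$

Let $e_\ell$ be the empirical measure of the walkers for which $t_\ell$ is extra, and put $\pi_i=\mathbb P(W\ge i\tau)$. The $\pi_i$ are nonincreasing, with $\pi_1\le p$ and $\sum_{1\le i\le T/\tau}\pi_i\le\int_0^Tk_\tau\le C$.

After their jumps, the walkers that were mobile at $t_\ell$ have empirical measure $\mu_\ell+\rho_{\ell+1}-\rho_\ell$. Therefore

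$$\nu_\ell=\sum_{i=1}^\ell\pi_i\,\mu_{\ell-i}+\sum_{i=1}^\ell\pi_i\,(\rho_{\ell-i+1}-\rho_{\ell-i})+M_\ell+e_\ell, \tag{C2}$$

where

$$M_\ell=\frac1N\sum_j\sum_{i=1}^\ell\chi_{j,\ell-i}\big(\mathbf 1\{W_{j,\ell-i}\ge i\tau\}-\pi_i\big)\,\delta_{X_{j,\ell-i+1}} .$$

We estimate the four terms after applying $\Pi$. By Lemma 2(i), the same estimates hold for $\Theta$, with norms multiplied by $CR^{d/2}$.

*First term.* For $t_\ell\le t<t_{\ell+1}$, consider the weight of $\mu_{\ell-i}$ in $(k_\tau*\mu)(t)$. It lies in $[0,p]$ for $i=0,1$, and in $[\pi_{i+1},\pi_{i-1}]$ for $i\ge2$. The differences from the weights in Eq. (C2) are thus bounded by a sequence whose sum is at most $4p$. By Young's inequality, the first term differs from $k*u_h$ by at most $\big(4p+\int_0^T|k_\tau-k|\big)\|u_h\|$ in norm.

*Second term.* For $\ell\ge1$, summation by parts turns it into

$$\pi_1\rho_\ell-\sum_{i=1}^{\ell-1}(\pi_i-\pi_{i+1})\rho_{\ell-i}-\pi_\ell\rho_0 .$$

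The first two parts contribute at most $2p\|\Pi\rho\|$. The squared norm of the last is at most $\tau|\Pi\rho_0|_2^2\sum_\ell\pi_\ell^2\le Cp\|\Pi\rho\|^2$.

*Third term.* Given $\mathcal F_{\ell-i}$ and the jumps made at that step, the summands with a given $i$ are independent and centered. The summands with larger $i$ are then known. All summands are therefore orthogonal, and $\mathbb E|\Pi M_\ell|_2^2\le C/(Nh^d)$.

*Fourth term.* Consider a block of $J=\lfloor h^2/\tau\rfloor$ consecutive grid times starting at $t_{\ell_0}$. Let $\mathbb E_0$ be the expectation given $\mathcal F_{\ell_0}$, and let $n_j$ be the number of extra times of walker $j$ in the block.

A trap already in progress contributes at most one extra time. For the later traps, Eq. (C1) telescopes. Hence

$$n_j\le2+\sum_{\ell\in\text{block}}\min(1,W_{j,\ell}/\tau).$$

The summands are independent of each other and of $\mathcal F_{\ell_0}$. They have mean $p$ and second moment at most $p$. It follows that $(\mathbb E_0n_j^2)^{1/2}\le3(1+Jp)$.

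Let $D_jh$ be the largest displacement of walker $j$ during the block. Since $J\tau\le h^2$, Eq. (6) and the Burkholder–Davis–Gundy inequality bound each conditional moment of $D_j$ by a constant. Let $d_{jQ}h$ be the distance from $X_{j,\ell_0}$ to $Q$. The inequalities of Minkowski, Cauchy–Schwarz and Markov give

$$\Big[\mathbb E_0\sum_{\ell\in\text{block}}e_\ell(Q)^2\Big]^{1/2}\le\frac1N\sum_j\big[\mathbb E_0\,n_j\mathbf 1\{D_j\ge d_{jQ}\}\big]^{1/2}\le\frac{C(1+Jp)^{1/2}}N\sum_j(1+d_{jQ})^{-d-1}.$$

By Young's inequality on the lattice of cells,

$$\mathbb E_0\sum_{\ell\in\text{block}}|\Pi e_\ell|_2^2\le C(1+Jp)\,|\Pi\rho_{\ell_0}|_2^2. \tag{C3}$$

Every $\ell\ge J$ belongs to $J$ blocks. Summing Eq. (C3) over $\ell_0<T/\tau$ shows that these times contribute at most $C(J^{-1}+p)Z$ to $\mathbb E\|\Pi e\|^2$.

For $\ell<J$ we use Eq. (C3) with $\ell_0=0$. The histogram $\Pi P_0$ is dominated by a constant times a smooth mollification of $P_0$ at scale $h$. Hence

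$$\mathbb E|\Pi\rho_0|_2^2\le Ch^{-2}|P_0|_{-1}^2+(Nh^d)^{-1}\le Ch^{-2},$$

and these times contribute at most $C\tau(1+Jp)h^{-2}$. Altogether, $\mathbb E\|\Pi e\|^2\le C(\tau/h^2+p)Z\le C\eta^2Z$. ∎

## Appendix D: Mass balance of the walkers

*Lemma 4.* For $2\le R\le\eta^{-1/2}$, there is a random function $z$ such that (11) holds and $\mathbb E\|z\|^2\le CR^d\eta^2Z$.

*Proof.* Define

$$\zeta=m+k*m-P_0-\int_0^t(\Delta\beta-\nabla\cdot F_h)\,dt',\qquad z=\mathcal G\zeta .$$

Then (11) holds by construction. It remains to estimate $z$.

At a given grid time, let $A_Q$ and $B_Q$ be the coefficients in the cell $Q$, and put $L_Q=B_Q\Delta-A_Q\cdot\nabla$. Let $\mu_Q$ be the restriction of $\mu_\ell$ to $Q$, and let $f=\Theta(A_h\mu)$. By Eq. (6), the mean rate of change of $\Theta\rho$ is

$$V_\ell=\tau^{-1}\,\mathbb E\big[\Theta(\rho_{\ell+1}-\rho_\ell)\,\big|\,\mathcal F_\ell\big]=\sum_Q\int_0^1L_Qe^{s\tau L_Q}\Theta\mu_Q\,ds .$$

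Since $\sum_QL_Q\Theta\mu_Q=\Delta\beta-\nabla\cdot f$, Taylor's formula gives

$$V-\Delta\beta+\nabla\cdot f=\tau\sum_QL_Q\int_0^1(1-s)\,L_Qe^{s\tau L_Q}\Theta\mu_Q\,ds. \tag{D1}$$

The operator $e^{s\tau L_Q}$ is the average, over a Gaussian vector $\xi$, of the translation by $s\tau A_Q+\sqrt{2s\tau B_Q}\,\xi$. This vector has length at most $Ch(1+|\xi|)$. We use the same $\xi$ in all cells, apply Lemma 2(i) and (v), and then average over $\xi$. For any bounded family of numbers $\lambda_Q$, this yields

$$\Big|\sum_Q\lambda_QL_Qe^{s\tau L_Q}\Theta\mu_Q\Big|_2\le C\epsilon^{-2}R^{d/2}|u_h|_2 .$$

Apply this bound to $V$. Apply it also to Eq. (D1), after moving the outer derivatives in front of the sum. Since $\tau\epsilon^{-2}\le R^2\eta^2\le\eta$, we obtain

$$\tau\|V\|+\|V-\Delta\beta+\nabla\cdot f\|_{-2}\le C\eta R^{d/2}\|u_h\|. \tag{D2}$$

Moreover $F_h=\Pi(A_h\mu)$. Lemma 2(iii), applied to the positive and negative parts of each component of $A_h\mu$, gives

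$$\|\nabla\cdot(f-F_h)\|_{-2}\le ChR^{d/2}\|u_h\|. \tag{D3}$$

For $t_\ell\le t<t_{\ell+1}$, let

$$\mathcal M(t)=\Theta\rho_\ell-\Theta P_0-\int_0^{t_\ell}V\,dt' .$$

Along the grid times this is a centered martingale. In mode $q$, its initial value has variance at most $|\hat\theta_\epsilon(q)|^2/N$. The jumps of different walkers are conditionally independent, so each increment has variance at most $2\tau q^2\sup B\,|\hat\theta_\epsilon(q)|^2/N$. Lemma 1(ii) therefore gives

$$\mathbb E\|\mathcal G\mathcal M\|^2\le\frac{C|\theta_\epsilon|_2^2}N\le\frac{CR^d}{Nh^d}. \tag{D4}$$

Finally, $m+k*m=\Theta\rho-\Theta(\nu-k*\mu)$, so that

$$\zeta=\mathcal M+(\Theta P_0-P_0)-\Theta(\nu-k*\mu)-(t-t_\ell)V+\int_0^t\big[(V-\Delta\beta+\nabla\cdot f)-\nabla\cdot(f-F_h)\big]\,dt' .$$

We apply $\mathcal G$ term by term. The first term is controlled by Eq. (D4). The second is controlled by Lemma 1(ii), because $|\Theta P_0-P_0|_{-1}\le\eta$. The remaining terms are controlled by Lemma 1(i), together with Lemma 3 and Eqs. (D2) and (D3). Each contributes at most $CR^d\eta^2Z$ in mean square. ∎
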